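\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ka}{\kappa}
\newcommand{\vertiii}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex
\left\vert #1\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}

\begin{document}
\title{A short proof of the comparison estimate for singular
$p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ solve a $p$-Laplace type equation with measure datum, and let $w$
solve the homogeneous equation on a cube with the boundary values of $u$.
Nguyen and Phuc estimated $u-w$ and its gradient in the strongly singular
range $1<p<3/2$, using mixed norms and reverse H\"older inequalities. We give
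a short proof that needs only truncations and Sobolev's inequality. The idea
is to divide $u-w$ by the mass of the measure and to truncate this quotient
and $u$ at the same level. The proof works for all $1<p<2$, both in the
interior and at the boundary of an arbitrary domain. It also improves the
estimate to the weak Lebesgue spaces of the fundamental solution.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $\Om\subset\RR^n$, $n\ge2$, be bounded and open, and let $\mu$ be a finite
signed measure on $\Om$. We study distributional solutions
$u\in W^{1,p}_{\rm loc}(\Om)$ of
\begin{equation}\label{eq}
-\operatorname{div}(A(x,\nabla u))=\mu,\qquad 1<p<2.
\end{equation}
The field $A(x,\xi)$ is measurable in $x$ and continuous in $\xi$. For some
$\Lambda\ge1$ and all $x,\xi,\eta\in\RR^n$ with $\xi\ne\eta$, it satisfies
\begin{gather}
|A(x,\xi)|\le\Lambda|\xi|^{p-1},\label{growth}\\
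\langle A(x,\xi)-A(x,\eta),\xi-\eta\rangle
\ge\Lambda^{-1}(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2.\label{mono}
\end{gather}
The model case is $A(x,\xi)=|\xi|^{p-2}\xi$. These hypotheses are implied by
those of \cite{NP}, which include \eqref{growth} and the inequality
$\langle D_\xi A(x,\xi)\zeta,\zeta\rangle\ge\Lambda^{-1}|\xi|^{p-2}|\zeta|^2$.
Indeed, the latter gives \eqref{mono} by the mean value theorem on the segment
from $\eta$ to $\xi$, because $p<2$.

Write $Q_r=Q_r(x_0)=x_0+(-r,r)^n$. When $Q_r\Subset\Om$, we compare $u$ with
the unique solution $w$ of
\begin{equation}\label{eqw}
-\operatorname{div}(A(x,\nabla w))=0\quad\text{in }Q_r,
\qquad w\in u+W^{1,p}_0(Q_r).
\end{equation}
Bounds for $\nabla(u-w)$ are the starting point of gradient potential theory
for \eqref{eq}. They were obtained by Mingione \cite{M} and Duzaar and
Mingione \cite{DM} for $p>2-1/n$, and by Nguyen and Phuc \cite{NP19} for
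$\frac{3n-2}{2n-1}<p\le2-1/n$. For smaller $p$, the estimate of \cite{NP22}
involves the average of $|\nabla u|^{2-p}$, which is infinite for the
fundamental solution. This obstruction was removed by the following result.

\begin{theorem}[{Nguyen and Phuc \cite[Theorem 1.2]{NP}}]\label{NPthm}
Let $1<p<3/2$, $\ka=(p-1)^2/2$, $\Sigma\in(1,2]$ and
$Q_{\Sigma r}\subset\Om$. If $u$ and $w$ solve \eqref{eq} and \eqref{eqw},
then
\begin{multline}\label{NP1}
\Big(\fint_{Q_r}|\nabla(u-w)|^\ka\Big)^{\frac1\ka}
+\frac1r\Big(\fint_{Q_r}|u-w|^\ka\Big)^{\frac1\ka}\\
\lesssim\Big(\frac{|\mu|(Q_{\Sigma r})}{r^{n-1}}\Big)^{\frac1{p-1}}
+\frac{|\mu|(Q_{\Sigma r})}{r^{n-1}}
\Big(\fint_{Q_{\Sigma r}}|\nabla u|^\ka\Big)^{\frac{2-p}\ka}.
\end{multline}
Moreover, for every $\lambda\in\RR$,
\begin{equation}\label{NP2}
\Big(\fint_{Q_r}|u-w|^\ka\Big)^{\frac1\ka}
\lesssim\Big(\frac{|\mu|(Q_{\Sigma r})}{r^{n-p}}\Big)^{\frac1{p-1}}
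+\frac{|\mu|(Q_{\Sigma r})}{r^{n-p}}
\Big(\fint_{Q_{\Sigma r}}|u-\lambda|^\ka\Big)^{\frac{2-p}\ka}.
\end{equation}
\end{theorem}

Throughout, $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $n$, $p$,
$\Lambda$, $\Sigma$ and $\ka$.

In \cite{NP}, Theorem \ref{NPthm} leads to Wolff and Riesz potential bounds,
weighted gradient bounds, and existence for a Riccati type equation. It is
also used in \cite{NPu} and in the Calder\'on--Zygmund theory of De Filippis,
Kuusi and Mingione \cite{DKM}, whose Section 5 revisits the comparison
estimates. The proof in \cite{NP} combines a mixed norm Sobolev embedding, a
preliminary comparison estimate in mixed norms, reverse H\"older inequalities
for $u$, $\nabla w$ and $\nabla u$, and a covering argument.

We give a short proof of a stronger statement. Set
\[
q_0=\frac{n(p-1)}{n-p},\qquad q_1=\frac{n(p-1)}{n-1}.
\]
These are the weak integrability exponents of the fundamental solution and of
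its gradient. We use the normalized weak norm
\[
\vertiii{g}_{L^{q,\infty}(Q)}
=\sup_{\tau>0}\,\tau\Big(\frac{|Q\cap\{|g|>\tau\}|}{|Q|}\Big)^{\frac1q}.
\]

\begin{theorem}\label{main}
Let $1<p<2$, $\ka>0$, $\Sigma\in(1,2]$ and $Q_{\Sigma r}\subset\Om$, and let
$u$ and $w$ solve \eqref{eq} and \eqref{eqw}. Put
$M=r^{1-n}|\mu|(Q_{\Sigma r})$, and let $N$ be either of the quantities
\begin{equation}\label{N}
\Big(\fint_{Q_{\Sigma r}}|\nabla u|^\ka\Big)^{\frac1\ka},\qquad
\frac1r\Big(\fint_{Q_{\Sigma r}}|u-\lambda|^\ka\Big)^{\frac1\ka}
\quad(\lambda\in\RR).
\end{equation}
Then
\begin{equation}\label{mainest}
\vertiii{\nabla(u-w)}_{L^{q_1,\infty}(Q_r)}
+\frac1r\vertiii{u-w}_{L^{q_0,\infty}(Q_r)}
\lesssim M^{\frac1{p-1}}+MN^{2-p}.
\end{equation}
\end{theorem}

Theorem \ref{NPthm} is deduced from this in Section \ref{sec3}. The same proof
works at the boundary; see Theorem \ref{boundary}.

Here is the idea. After scaling we have $M,N\le1$, and we must bound
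$z=(u-w)/M$ by a constant. The monotonicity of $A$ controls $|\nabla z|^p$ on
$\{|z|<k\}$, up to an error $|\nabla u|^p$. We have no useful bound for this
error on $\{|z|<k\}$. On $\{|u-m|<k\}$, where $m$ is a constant, its integral
is $O(k)$. So we work on the sets $\{|u-m|+|z|<k\}$, where both bounds are
available. There the pair $(u,z)$ has energy $O(k)$, just like a single
solution with measure datum, and the usual level set argument applies to it.
No regularity theory for $w$ is needed.

The level set argument is that of B\'enilan, Boccardo, Gallou\"et, Gariepy,
Pierre and V\'azquez \cite{B6}, and Lemma \ref{pair} is a version of their
Lemmas 4.1 and 4.2 for two functions. Sets on which a solution and a difference
of solutions are both bounded occur in their uniqueness proof. Testing with
truncations is the method of \cite{BG}, and it is applied to $u-w$ in all the
comparison estimates above. The plan of bounding $u$ separately by means of a
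larger cube comes from \cite{NP}. The iteration in Lemma \ref{energy} is
classical (see \cite[Chapter 6]{G}), and \eqref{pointwise} is a rescaled form
of a standard inequality for $p<2$. Our contribution is to run the level set
argument on the pair $(u,(u-w)/M)$. We have not seen this done before, although
we could consult only part of \cite[Section 5]{DKM}.

The two lemmas also give a bound for $u$ itself. For $\ka<q_0$, it contains the
sublinear Poincar\'e inequality of \cite[Corollary 1.3]{NP} with exponent
$\ka$. Recall that $m$ is a median of $u$ on $Q$ if each of the sets
$\{u\ge m\}$ and $\{u\le m\}$ fills at least half of $Q$.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}, let $m$ be a median of $u$ on $Q_r$.
Then
\[
\vertiii{\nabla u}_{L^{q_1,\infty}(Q_r)}
+\frac1r\vertiii{u-m}_{L^{q_0,\infty}(Q_r)}\lesssim M^{\frac1{p-1}}+N.
\]
\end{corollary}

\section{Comparison estimates}

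Let $T_k(s)=\max\{-k,\min\{s,k\}\}$ and $p^*=np/(n-p)$; note that $p<2\le n$.
We use two standard facts. The first is Sobolev's inequality on a cube $Q$:
\begin{equation}\label{sob}
\|g\|_{L^{p^*}(Q)}\le C(n,p)\|\nabla g\|_{L^p(Q)}.
\end{equation}
It holds if $g\in W^{1,p}_0(Q)$, and also if $g\in W^{1,p}(Q)$ has median $0$.
The second case follows from the Sobolev--Poincar\'e inequality with the mean
$\bar g$, since $|g-\bar g|\ge|\bar g|$ on at least half of $Q$.

The second fact concerns test functions. If $u$ solves \eqref{eq},
$U\subset\Om$ is open and $u\in W^{1,p}(U)$, then
\begin{equation}\label{test}
\int_U\langle A(x,\nabla u),\nabla\phi\rangle\,dx
\le|\mu|(U)\,\|\phi\|_{L^\infty}
\qquad\text{for all }\phi\in W^{1,p}_0(U)\cap L^\infty(U).
\end{equation}
This holds because $\phi$ is a $W^{1,p}$ limit of functions in $C_0^\infty(U)$
that are bounded by $\|\phi\|_{L^\infty}$.

Our first lemma involves no equation. All level sets in it are taken inside
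$Q$.

\begin{lemma}\label{pair}
Let $Q$ be a cube, let $u\in W^{1,p}(Q)$ have median $m$, and let
$z\in W^{1,p}_0(Q)$. Put $f=|u-m|+|z|$ and $G=|\nabla u|+|\nabla z|$. Suppose
that for some $P>0$ and all $k>0$,
\begin{equation}\label{hyp}
\int_{\{|u-m|<k\}}|\nabla u|^p\,dx+\int_{\{f<k\}}G^p\,dx\le Pk.
\end{equation}
Then for all $\tau>0$,
\[
|\{f\ge\tau\}|\lesssim(P\tau^{1-p})^{\frac n{n-p}},\qquad
|\{G>\tau\}|\lesssim(P\tau^{1-p})^{\frac n{n-1}}.
\]
\end{lemma}

\begin{proof}
Write $T_k(f)=|T_k(u-m)|+h$. The function $T_k(u-m)$ has median $0$. The
function $h\in W^{1,p}(Q)$ satisfies $0\le h\le|z|$, so it lies in
$W^{1,p}_0(Q)$. Since $|\nabla f|\le G$, \eqref{hyp} shows that the gradients
of both functions have $L^p$ norm at most $2(Pk)^{1/p}$. Applying \eqref{sob}
to each of them, we get
\[
k\,|\{f\ge k\}|^{1/p^*}\le\|T_k(f)\|_{L^{p^*}(Q)}\lesssim(Pk)^{1/p},
\]
which is the first bound. For the second, Chebyshev's inequality gives
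\[
|\{G>\tau\}|\le|\{f\ge k\}|+\tau^{-p}\int_{\{f<k\}}G^p\,dx
\lesssim(Pk^{1-p})^{\frac n{n-p}}+Pk\tau^{-p}.
\]
For $k=\tau(P\tau^{1-p})^{\frac1{n-1}}$, both terms on the right equal
$(P\tau^{1-p})^{\frac n{n-1}}$.
\end{proof}

Next we bound the first integral in \eqref{hyp} when $u$ is a solution.

\begin{lemma}\label{energy}
In the setting of Theorem \ref{main}, suppose that $r=1$, $M\le1$ and
$N\le1$. Then
\[
\int_{Q_1\cap\{|u-c|<k\}}|\nabla u|^p\,dx\lesssim k
\qquad\text{for all }c\in\RR,\ k>0.
\]
\end{lemma}

\begin{proof}
For $1\le s<\Sigma$, define the nondecreasing function
\[
P(s)=1+\sup_{c\in\RR,\,k>0}\ \frac1k\int_{Q_s\cap\{|u-c|<k\}}|\nabla u|^p\,dx.
\]
Let $1\le s<t<\Sigma$. Choose $\eta\in C_0^\infty(Q_t)$ with $0\le\eta\le1$,
$\eta=1$ on $Q_s$ and $|\nabla\eta|\lesssim1/(t-s)$. We take
$\phi=\eta\,T_k(u-c)$ in \eqref{test}. By \eqref{growth} and \eqref{mono} we
have $\langle A(x,\xi),\xi\rangle\ge\Lambda^{-1}|\xi|^p$, and so
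\[
\Lambda^{-1}\int_{Q_s\cap\{|u-c|<k\}}|\nabla u|^p\,dx
\le kM+k\Lambda\int_{Q_t}|\nabla u|^{p-1}|\nabla\eta|\,dx.
\]
It follows that
\begin{equation}\label{cacc}
P(s)\lesssim\frac1{t-s}\Big(1+\int_{Q_t}|\nabla u|^{p-1}\,dx\Big).
\end{equation}
In particular, $P(s)$ is finite for every $s<\Sigma$.

We now bound the last integral by a power of $P:=P(t)$ with exponent less than
$1$. Let $E=Q_t\cap\{|\nabla u|>P\}$ and $\epsilon=\ka(p-1)/(1+\ka)$. If $N$
is the first quantity in \eqref{N}, Chebyshev's inequality gives
$|E|\lesssim P^{-\ka}\le P^{-\epsilon}$. If $N$ is the second, then for every
$k>0$,
\[
|E|\le|Q_t\cap\{|u-\lambda|\ge k\}|
+P^{-p}\int_{Q_t\cap\{|u-\lambda|<k\}}|\nabla u|^p\,dx
\lesssim k^{-\ka}+kP^{1-p},
\]
and $k=P^{(p-1)/(1+\ka)}$ again gives $|E|\lesssim P^{-\epsilon}$.

By Lemma \ref{pair} on $Q_t$ with $z=0$, the set
$Q_t\cap\{|\nabla u|^{p-1}>\sigma\}$ has measure
$\lesssim(P/\sigma)^{n/(n-1)}$ for each $\sigma>0$. Hence
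\[
\int_E|\nabla u|^{p-1}\,dx
\lesssim\int_0^\infty\min\big\{|E|,(P/\sigma)^{\frac n{n-1}}\big\}\,d\sigma
=nP|E|^{1/n}\lesssim P^{1-\epsilon/n}.
\]
On $Q_t\setminus E$ the integrand is at most $P^{p-1}$. Thus \eqref{cacc}
yields
\[
P(s)\lesssim\frac{P(t)^\theta}{t-s},\qquad
\theta=\max\{p-1,\,1-\epsilon/n\}<1.
\]

Take $s_j=1+(1-2^{-j})(\Sigma-1)/2$ for $j\ge0$. Then
$P(s_j)\le C2^jP(s_{j+1})^\theta$, and therefore
\[
P(1)\le P\big(\tfrac{1+\Sigma}2\big)^{\theta^j}
\prod_{i=0}^{j-1}(C2^i)^{\theta^i}.
\]
As $j\to\infty$, the first factor tends to $1$ and the product converges.
Hence $P(1)\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $M=0$ then $u=w$, so we may assume that $M>0$ and $N<\infty$. Let
$B=M^{1/(p-1)}+N$. Replace $u$, $A$ and $\mu$ by
\begin{equation}\label{scale}
\frac{u(x_0+rx)}{rB},\qquad\frac{A(x_0+rx,B\xi)}{B^{p-1}},\qquad
\frac{\mu(x_0+r\,\cdot\,)}{r^{n-1}B^{p-1}},
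\end{equation}
and rescale $w$ and $\lambda$ in the same way as $u$. This preserves
\eqref{eq}--\eqref{eqw}. It divides $M$ by $B^{p-1}$, and it divides $N$ and
the left side of \eqref{mainest} by $B$. Since
$MB^{2-p}\le M^{1/(p-1)}+MN^{2-p}$, it suffices to prove that the left side of
\eqref{mainest} is $\lesssim M$ when $r=1$, $M\le1$ and $N\le1$.

Put
\[
z=\frac{u-w}M\in W^{1,p}_0(Q_1),\qquad
H=\frac1M\langle A(x,\nabla u)-A(x,\nabla w),\nabla z\rangle.
\]
Using $\phi=T_k(z)$ in \eqref{test} and in \eqref{eqw}, we obtain
\begin{equation}\label{H}
\int_{Q_1\cap\{|z|<k\}}H\,dx\le k.
\end{equation}
By \eqref{mono}, $H\ge0$. At a point where $|\nabla z|>|\nabla u|$, we have
$|\nabla u|+|\nabla w|\le2|\nabla u|+M|\nabla z|\le3|\nabla z|$. At such a
point \eqref{mono} gives $\Lambda H\ge(3|\nabla z|)^{p-2}|\nabla z|^2$.
Consequently
\begin{equation}\label{pointwise}
|\nabla z|^p\le|\nabla u|^p+3\Lambda H\qquad\text{a.e. in }Q_1.
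\end{equation}

Let $m$ be a median of $u$ on $Q_1$, and let $f$ and $G$ be as in Lemma
\ref{pair}. The set $\{f<k\}$ lies in both $\{|u-m|<k\}$ and $\{|z|<k\}$.
Hence \eqref{pointwise}, Lemma \ref{energy} and \eqref{H} give
\[
\int_{Q_1\cap\{f<k\}}G^p\,dx
\lesssim\int_{Q_1\cap\{|u-m|<k\}}|\nabla u|^p\,dx
+\int_{Q_1\cap\{|z|<k\}}H\,dx\lesssim k.
\]
So \eqref{hyp} holds on $Q_1$ with $P\lesssim1$. Since $|z|\le f$ and
$|\nabla z|\le G$, Lemma \ref{pair} shows that
\[
\vertiii{\nabla z}_{L^{q_1,\infty}(Q_1)}
+\vertiii{z}_{L^{q_0,\infty}(Q_1)}\lesssim1.
\]
Multiplying by $M$ finishes the proof.
\end{proof}

We turn to the boundary. Let $u\in W^{1,p}_0(\Om)$ solve \eqref{eq}, and
extend $u$ and $\mu$ by zero outside $\Om$. For $x_0\in\partial\Om$ and $r>0$,
let $w$ solve
\begin{equation}\label{eqwb}
-\operatorname{div}(A(x,\nabla w))=0\quad\text{in }Q_r\cap\Om,
\qquad w\in u+W^{1,p}_0(Q_r\cap\Om),
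\end{equation}
and set $w=0$ on $Q_r\setminus\Om$.

\begin{theorem}\label{boundary}
Let $1<p<2$, $\ka>0$ and $\Sigma\in(1,2]$. Let $u\in W^{1,p}_0(\Om)$ and $w$
solve \eqref{eq} and \eqref{eqwb}, and define $M$ and $N$ as in Theorem
\ref{main}. Then \eqref{mainest} holds, with no assumption on $\partial\Om$.
\end{theorem}

\begin{proof}
Only the test functions need attention. In Lemma \ref{energy}, use
\[
\phi=\eta\,[T_k(u-c)+T_k(c)].
\]
The bracket is a Lipschitz function of $u$ that vanishes at $u=0$, so
$\phi\in W^{1,p}_0(Q_t\cap\Om)$. It is bounded by $2k$ and has the same
gradient as $T_k(u-c)$, so \eqref{cacc} still holds. In the proof of Theorem
\ref{main}, we now have $z\in W^{1,p}_0(Q_1\cap\Om)\subset W^{1,p}_0(Q_1)$, so
$T_k(z)$ is admissible and Lemma \ref{pair} applies. The rest is unchanged.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Assume that $N<\infty$, and rescale by \eqref{scale} with any
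$B>M^{1/(p-1)}+N$. Lemma \ref{energy}, followed by Lemma \ref{pair} with
$z=0$, bounds the rescaled left side by a constant. The original left side is
therefore $\lesssim B$.
\end{proof}

\section{Proof of Theorem \ref{NPthm}}\label{sec3}

For $0<\ka<q$, integration of the distribution function gives
\[
\Big(\fint_Q|g|^\ka\Big)^{\frac1\ka}
\le\Big(\frac q{q-\ka}\Big)^{\frac1\ka}\vertiii{g}_{L^{q,\infty}(Q)}.
\]
This applies with $q=q_0$ and with $q=q_1$, since
$\ka=(p-1)^2/2<p-1<q_1\le q_0$. Hence \eqref{mainest} with the first choice of
$N$ gives \eqref{NP1}. With the second choice of $N$, we multiply
\eqref{mainest} by $r$ and note that
\[
rM^{\frac1{p-1}}=\Big(\frac{|\mu|(Q_{\Sigma r})}{r^{n-p}}\Big)^{\frac1{p-1}},
\qquad
rMN^{2-p}=\frac{|\mu|(Q_{\Sigma r})}{r^{n-p}}
\Big(\fint_{Q_{\Sigma r}}|u-\lambda|^\ka\Big)^{\frac{2-p}\ka}.
\]
This gives \eqref{NP2} and proves Theorem \ref{NPthm}. In the same way,
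Theorem \ref{boundary} with $\lambda=0$ yields the boundary estimates of
\cite[Theorem 2.8]{NP}. \qed

\begin{thebibliography}{99}

\bibitem{B6} P. B\'enilan, L. Boccardo, T. Gallou\"et, R. Gariepy, M. Pierre
and J. L. V\'azquez, \emph{An $L^1$-theory of existence and uniqueness of
solutions of nonlinear elliptic equations}, Ann. Scuola Norm. Sup. Pisa Cl.
Sci. (4) \textbf{22} (1995), 241--273.

\bibitem{BG} L. Boccardo and T. Gallou\"et, \emph{Non-linear elliptic and
parabolic equations involving measure data}, J. Funct. Anal. \textbf{87}
(1989), 149--169.

\bibitem{DKM} C. De Filippis, T. Kuusi and G. Mingione, \emph{Nonlinear
Calder\'on--Zygmund theorems}, arXiv:2612.00590.

\bibitem{DM} F. Duzaar and G. Mingione, \emph{Gradient estimates via linear
and nonlinear potentials}, J. Funct. Anal. \textbf{259} (2010), 2961--2998.

\bibitem{G} E. Giusti, \emph{Direct Methods in the Calculus of Variations},
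World Scientific, 2003.

\bibitem{M} G. Mingione, \emph{The Calder\'on--Zygmund theory for elliptic
problems with measure data}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)
\textbf{6} (2007), 195--261.

\bibitem{NP19} Q.-H. Nguyen and N. C. Phuc, \emph{Good-$\lambda$ and
Muckenhoupt--Wheeden type bounds in quasilinear measure datum problems, with
applications}, Math. Ann. \textbf{374} (2019), 67--98.

\bibitem{NP22} Q.-H. Nguyen and N. C. Phuc, \emph{Existence and regularity
estimates for quasilinear equations with measure data: the case
$1<p\le\frac{3n-2}{2n-1}$}, Anal. PDE \textbf{15} (2022), 1879--1895.

\bibitem{NP} Q.-H. Nguyen and N. C. Phuc, \emph{A comparison estimate for
singular $p$-Laplace equations and its consequences}, Arch. Ration. Mech.
Anal. \textbf{247} (2023), no.~3. Statement numbers refer to
arXiv:2202.11318.

\bibitem{NPu} Q.-H. Nguyen and N. C. Phuc, \emph{Universal potential estimates
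for $1<p\le2-\frac1n$}, arXiv:2209.04893.

\end{thebibliography}
\end{document}
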